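\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}

\title{Finitely dependent $(d+1)$-colorings with logarithmic range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every graph of maximum degree $d$ has a random proper
$(d+1)$-coloring that is $O(\log d)$-dependent and a finitary factor of iid.
The number of colors is optimal, and earlier methods give a range of order
$\sqrt d$. For fixed $\epsilon>0$, range $O(\log^* d)$ suffices for
$\lceil(1+\epsilon)d\rceil$ colors. The colorings are invariant in law under
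permutations of the colors, and the results extend to list colorings.
\end{abstract}

\bigskip

All our graphs are simple, and finite or countably infinite. A family
$X=(X_v)_{v\in V(G)}$ of random variables is {\it $k$-dependent}, or has
{\it range} at most $k$, if its restrictions $X_A$ and $X_B$ are independent
whenever the distance between $A,B\subset V(G)$ exceeds $k$. It is enough to
check this for finite sets. If every vertex $v$ has a finite nonempty
{\it list} $L_v\subset\N$, then an {\it $L$-coloring} is a proper coloring $x$
with $x_v\in L_v$ for all $v$. We call $X$ a {\it factor of iid} if it is
obtained from independent uniform $[0,1]$ labels on the vertices by a measurable
rule that commutes with isomorphisms (with list-preserving ones, if there are
lists). The rule is {\it finitary} if almost surely each $X_v$ is determined by
the graph, the lists and the labels in a ball of finite random radius around
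$v$. We use without comment that one label can be split into countably many
independent ones, and that a composition of finitely many finitary rules is
finitary. Logarithms have base 2, and $\log^* d$ is the number of times one has
to apply $\log$ to $d$ to get a value at most 1.

Tim\'ar \cite{T} proved that graphs of degree at most $d$ have a 4-dependent
finitary factor of iid coloring with $4^{d(d+1)/2}$ colors. We show that the
number of colors can be brought all the way down to $d+1$ at a small cost in the
range.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $q>d\ge2$ be
integers, and let $G$ have degrees at most $d$. Then $G$ has a $k$-dependent
finitary factor of iid proper $q$-coloring with
\[
k\le C\Big(\log^* d+\log\frac{q}{q-d}\Big),
\]
whose law is invariant under permutations of the colors. In particular,
$k=O(\log d)$ for $q=d+1$. If $q\ge 500d$, one can take $k=1$.
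\end{theorem}

The complete graph shows that $d+1$ cannot be lowered. Taking
$q=d+\lceil d/2^{\log^*d}\rceil$ gives $(1+o(1))d$ colors with range
$O(\log^*d)$. Being factors of iid, these colorings are automorphism-invariant.
Our proof passes through list colorings, and gives the following more general
statement.

\begin{theorem}\label{lists}
Let $d\ge2$ and $s\ge1$ be integers, let $G$ have degrees at most $d$, and
suppose that $|L_v|\ge\deg(v)+s$ for all $v$. Then $G$ has a $k$-dependent
finitary factor of iid $L$-coloring with $k\le C(\log^*d+\log(1+d/s))$, where
$C$ is an absolute constant. Its law is invariant under every permutation of the
colors that preserves each list.
\end{theorem}

For example, with range $O(\log d)$ every vertex $v$ can be given a color from
$\{1,\dots,\deg(v)+1\}$.

The main tool is the next theorem, on lists that are much longer than the
degrees. Put $K=500$. For an integer $D\ge0$, call a graph with lists $(H,L)$
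{\it $D$-roomy} if its degrees are at most $D$ and all its lists have size at
least $\max(KD,1)$.

\begin{theorem}\label{roomy}
For every $D\ge0$ there is a finitary factor of iid rule that produces an
$L$-coloring $X$ of every $D$-roomy $(H,L)$, with the following properties.
\begin{enumerate}
\item[(a)] For finite $A\subset V(H)$, the law of $X_A$ depends only on the
induced subgraph $H[A]$ and on the lists in $A$.
\item[(b)] $X$ is 1-dependent.
\item[(c)] If a permutation of $\N$ is applied to all the lists, then the law of
$X$ is transformed by the same permutation.
\end{enumerate}
\end{theorem}

Property (a) is essential for us. It allows us to color a random subgraph from
random lists without increasing the range. We will apply the theorem
$O(1+\log(1+d/s))$ times in succession.

Finitely dependent colorings were discovered by Holroyd and Liggett \cite{HL},
who constructed a stationary 1-dependent 4-coloring and a 2-dependent 3-coloring
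of $\Z$. Holroyd \cite{H} realized the first of these as a finitary factor of
iid, and this is the building block of \cite{T}. The colorings of \cite{T} are
not symmetric in the colors, as is remarked there. It is also proved in
\cite{HL} that an invariant 1-dependent coloring of the $d$-regular tree needs
at least $d^d/(d-1)^{d-1}>\mathrm{e}(d-1)$ colors. So range 1 is impossible when
$q$ is close to $d$. See \cite{LT} for more on 1-dependent colorings of trees,
and \cite{H2} for isometry-invariant colorings of lattices.

The closest earlier result is due to Akbari et al.\ \cite{A}. They obtain an
invariant $(d+1)$-coloring of range $O(\sqrt{d\log d})$ by running a
deterministic distributed algorithm on a finitely dependent coloring with many
colors. The recent algorithm of Fuchs and Kuhn \cite{FK}, used in the same way,
gives $O(\sqrt d)$. Theorem \ref{main} improves these bounds exponentially. For
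$\lceil(1+\epsilon)d\rceil$ colors our range is also below the lower bound of
order $\log d/\log\log d$ that holds for deterministic distributed
$O(d)$-coloring algorithms \cite{LB}.

Several ideas in the proofs come from elsewhere. The reduction from short lists
to long ones, which halves the degree with the help of a defective coloring, is
a method of distributed computing \cite{B,FHK,K2}, and Lemma \ref{defect} is
Kuhn's version \cite{K1} of Linial's color reduction \cite{L}. For Theorem
\ref{roomy} we correct a product measure by a convergent series of signed terms,
and check positivity afterwards. A strategy of this kind, with different
operators, was used on $\Z$ by Flin, Li and Suomela \cite{FLS}. We count the
terms as in Moser's proof of the local lemma \cite{M}, and prove positivity by
an induction on ratios, as is usual for that lemma and for the hard-core gas
\cite{SS}. The finitary rule combines a decomposition in the spirit of Kalikow
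\cite{Ka} with the random order exploration of Nguyen and Onak \cite{NO}.

\medskip

We start with Theorem \ref{roomy}. For $D=0$ independent uniform choices will
do. So fix a $D$-roomy $(H,L)$ with $D\ge1$, and put $p=1/(KD)$.

For finite $A\subset V(H)$, equip $\Omega_A=\prod_{v\in A}L_v$ with the uniform
probability measure. For $v\in A$, let $E_v$ be the operator that averages a
real function on $\Omega_A$ over the coordinate $v$. These operators are
commuting orthogonal projections. We identify functions on $\Omega_{A-v}$ with
functions on $\Omega_A$ that do not depend on the coordinate $v$. For an edge
$e=uw$ of $H[A]$, let $\delta_e$ be the indicator of $x_u=x_w$, and let
\[
P_e=(\Id-E_u)(\Id-E_w),\qquad Q_e=\Id-P_e=E_u+E_w-E_uE_w .
\]
Let $W_A$ be the linear span of the functions $P_e(\delta_eh)$, where $e$ is an
edge of $H[A]$ and $h$ is any function on $\Omega_A$. Call $f$
{\it admissible on $A$} if it vanishes on the improper colorings in $\Omega_A$
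and $f-1\in W_A$. The density of $X_A$ will be such a function.

\begin{lemma}\label{unique}
\begin{enumerate}
\item[(i)] If $f$ is admissible on $A$ and $v\in A$, then $E_vf$ is admissible
on $A-v$.
\item[(ii)] There is at most one admissible function on $A$.
\item[(iii)] Let $A$ and $B$ be disjoint, with no edge between them. If $f$ is
admissible on $A$ and $g$ is admissible on $B$, then $fg$ is admissible on
$A\cup B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\in e$ then $E_vP_e=0$, and otherwise
$E_vP_e(\delta_eh)=P_e(\delta_eE_vh)$. Hence $E_vW_A\subset W_{A-v}$. Every
extension of an improper coloring is improper, so (i) follows.

We prove (ii) by induction on $|A|$. On the empty set the only admissible
function is 1. Let $g$ be the difference of two admissible functions on $A$. By
(i) and the induction hypothesis, $E_vg=0$ for all $v\in A$. Thus $P_eg=g$ for
every edge $e$ of $H[A]$, and
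\[
\langle g,P_e(\delta_eh)\rangle=\langle g,\delta_eh\rangle
=\langle \delta_eg,h\rangle=0 .
\]
So $g$ is orthogonal to $W_A$. It also belongs to $W_A$, hence $g=0$.

For (iii), write $fg-1=(f-1)g+(g-1)$. Multiplication by $g$ commutes with $P_e$
for the edges $e$ of $H[A]$, so both terms are in $W_{A\cup B}$. An improper
coloring of $A\cup B$ is improper on $A$ or on $B$, so $fg$ vanishes on it.
\end{proof}

Thanks to uniqueness, we may construct the admissible function by adding any
vertex that we like last. The conflicts created by this vertex will be removed
one at a time, with the following bookkeeping.

Fix a linear order $\prec$ on $V(H)$, and order the edges lexicographically. A
{\it stack} is a finite sequence $F=(e_1,\dots,e_\ell)$ of edges of $H$, with
repetitions allowed. For $1\le i\le\ell$, the stack $F^{(i)}$ is obtained by
deleting $e_1,\dots,e_i$, and then putting in front, in increasing order, all
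edges of $H$ that meet $e_i$, including $e_i$ itself. We say that this step
{\it selects} $e_i$. Let $F_0$ consist of the edges at $v$, in increasing order.
A {\it run from $v$} of length $|\rho|=m\ge0$ is a sequence
$\rho=(i_1,\dots,i_m)$ for which the stacks $F_j=F_{j-1}^{(i_j)}$, $1\le j\le m$,
are defined.

Step $j$ deletes $i_j$ entries and adds fewer than $2D$. Hence
$i_1+\dots+i_m\le D+2D(m-1)\le 2Dm$ for $m\ge1$, and there are at most
$\binom{2Dm}{m}$ runs of length $m$. We will use the bound
\begin{equation}\label{count}
\binom{2Dm}{m}(3p)^m\le(6\mathrm{e}Dp)^m\le(18/K)^m .
\end{equation}
Let $S_\rho$ be the set of endpoints of the selected edges, other than $v$. Each
selected edge contains $v$ or meets an earlier selected edge, so
$|S_\rho|\le m$. Note that runs are defined in terms of $H$ and $\prec$ only.

\begin{lemma}\label{exist}
Every finite $A$ has an admissible function $f_A$. It is positive on proper
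colorings, and for every proper $x\in\Omega_A$ and every $v\in A$,
\[
r_v(x):=\frac{f_A(x)}{f_{A-v}(x_{A-v})}\in\Big[\frac34,\frac54\Big].
\]
\end{lemma}

\begin{proof}
We use induction on $|A|$, starting with $f_\emptyset=1$. Fix $A$ and an
arbitrary $v\in A$. An edge $e$ of $H$ that is not contained in $A$ is never
regarded as monochromatic, and we set $\delta_e=0$ for it. Let $\chi$ be the
indicator of the proper colorings in $\Omega_A$. For a stack
$F=(e_1,\dots,e_\ell)$ let $\chi_{F,i}=\delta_{e_i}\prod_{j<i}(1-\delta_{e_j})$,
and define
\[
\Phi_{F,i}h=Q_{e_i}(\chi_{F,i}h)\quad\text{if }e_i\subset A,\qquad
\Phi_{F,i}h=0\quad\text{otherwise}.
\]

Say that $h$ is {\it clean outside $F$} if $\delta_eh=0$ for every edge $e$ that
is not in $F$. In this case $h=\chi h+\sum_i\chi_{F,i}h$. If $e_i\subset A$,
then $P_{e_i}(\chi_{F,i}h)\in W_A$, because $\chi_{F,i}$ has the factor
$\delta_{e_i}$. Therefore
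\begin{equation}\label{step}
h\equiv\chi h+\sum_{i=1}^{\ell}\Phi_{F,i}h\pmod{W_A}.
\end{equation}
Moreover, $\Phi_{F,i}h$ is clean outside $F^{(i)}$. Indeed, an edge $e$ that is
not in $F^{(i)}$ is disjoint from $e_i$, so multiplication by $\delta_e$
commutes with $Q_{e_i}$. Also $\delta_e\chi_{F,i}h=0$, because $e$ is either not
in $F$ or is one of $e_1,\dots,e_{i-1}$.

In every row of the matrix of $\Phi_{F,i}$, the absolute values add up to at
most $3p$. To see this, let $e_i=uw$, and note that if $x_u$, or $x_w$, or both
are resampled uniformly from their lists, then they agree with probability at
most $p$. For a run $\rho$ from $v$ of length $m$, let
$\Phi_\rho=\Phi_{F_{m-1},i_m}\cdots\Phi_{F_0,i_1}$ (the identity if $m=0$), and
write $\Phi_\rho h(x)=\sum_y\kappa_\rho(x,y)h(y)$. Then
\begin{equation}\label{kernel}
\sum_y|\kappa_\rho(x,y)|\le(3p)^m ,
\end{equation}
and $\kappa_\rho(x,y)=0$ unless $S_\rho\subset A$ and $y$ agrees with $x$
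outside $S_\rho\cup\{v\}$.

The function $g=f_{A-v}$ is clean outside $F_0$, and
$g-1\in W_{A-v}\subset W_A$. Iterating \eqref{step} gives
\[
1\equiv g\equiv\chi\sum_{|\rho|<n}\Phi_\rho g+\sum_{|\rho|=n}\Phi_\rho g
\pmod{W_A}.
\]
By \eqref{count} and \eqref{kernel}, the last sum is bounded by
$(18/K)^n\|g\|_\infty$. The space $W_A$ is finite dimensional, hence closed. So
$f_A=\chi\sum_\rho\Phi_\rho g$ is admissible. By Lemma \ref{unique}(ii), it does
not depend on $v$ or on $\prec$.

For proper $x$ we can divide by $g(x)>0$ and get
\begin{equation}\label{ratio}
r_v(x)-1=\sum_{m\ge1}\ \sum_{|\rho|=m}\ \sum_y
\kappa_\rho(x,y)\,\frac{g(y)}{g(x)} .
\end{equation}
Consider a nonzero term. Then $y_{A-v}$ is proper. Let
$u_1\prec\dots\prec u_b$ be the elements of $S_\rho$, and let
$A_j=A\setminus\{v,u_1,\dots,u_{j-1}\}$. Since $x$ and $y$ agree on $A_{b+1}$,
telescoping gives
\begin{equation}\label{tele}
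\frac{g(y)}{g(x)}=\prod_{j=1}^{b}\frac{r_{u_j}(y_{A_j})}{r_{u_j}(x_{A_j})}.
\end{equation}
This is at most $(5/3)^m$ by the induction hypothesis. Hence
$|r_v(x)-1|\le\sum_{m\ge1}(30/K)^m<1/4$, and in particular $f_A(x)>0$.
\end{proof}

The ratio $r_v(x)$ may depend on all of $x$. To get a finitary rule, we express
it as the mean of a bounded random variable that reads only a few vertices. By a
{\it partial coloring} we mean a proper $x\in\Omega_A$ for some finite $A$. Two
partial colorings {\it agree on} a set if they color the same vertices of that
set, with the same colors.

\begin{lemma}\label{estimator}
For every $v$ one can define, on one probability space, a random finite set
$\RR\subset V(H)$ and a random variable $Y_v(x)$ for each partial coloring $x$
that colors $v$, such that
\[
|Y_v(x)|\le\tfrac14,\qquad \E Y_v(x)=r_v(x)-1,\qquad \E|\RR|\le2(D+1),
\]
and $Y_v(x)=Y_v(x')$ whenever $x$ and $x'$ agree on $\RR$. They are computed by
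a randomized procedure that almost surely inspects $H$, $L$ and $\prec$ only in
a finite ball around $v$.
\end{lemma}

\begin{proof}
For $x\in\Omega_A$, the following recursive procedure computes $Y_v(x)$. All
random choices, including those of different recursive calls, use independent
uniform random variables.
\begin{enumerate}
\item Choose $m\ge1$ with probability $4^{-m}$. With the remaining probability,
return 0.
\item Choose $\rho$ uniformly among the $\binom{2Dm}{m}$ sequences of $m$
positive integers with sum at most $2Dm$. If $\rho$ is not a run from $v$,
return 0.
\item Choose $y$ with probability $|\kappa_\rho(x,y)|/(3p)^m$, listing the
candidates in the lexicographic order of their restrictions to
$S_\rho\cup\{v\}$. With the remaining probability, or if $y_{A-v}$ is improper,
return 0.
\item With the notation of \eqref{tele}, do the following for each $j\le b$.
Choose $N_j$ with $\mathbb P(N_j=n)=\frac34 4^{-n}$ for $n\ge0$. Compute one
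copy $Y'_j$ of $Y_{u_j}(y_{A_j})$, and $N_j$ copies $Y_{j,1},\dots,Y_{j,N_j}$ of
$Y_{u_j}(x_{A_j})$. Put $Z_j=\frac43\prod_{l=1}^{N_j}(-4Y_{j,l})$.
\item Return
$\operatorname{sgn}(\kappa_\rho(x,y))\,4^m\binom{2Dm}{m}(3p)^m
\prod_{j=1}^b(1+Y'_j)Z_j$.
\end{enumerate}
The recursive calls have smaller domains, so we can use induction on $|A|$. It
gives $|1+Y'_j|\le5/4$ and $|Z_j|\le4/3$. By \eqref{count}, the returned value
is at most $(120/K)^m\le1/4$ in absolute value. The induction also gives
\[
\E(1+Y'_j)=r_{u_j}(y_{A_j}),\qquad
\E Z_j=\sum_{n\ge0}\big(1-r_{u_j}(x_{A_j})\big)^n=\frac1{r_{u_j}(x_{A_j})} ,
\]
conditionally on $\rho$ and $y$. So $\E Y_v(x)=r_v(x)-1$ by \eqref{ratio} and
\eqref{tele}.

The choices of $m$, $\rho$ and the $N_j$ do not involve $x$. Make them in
advance, for the first call and recursively for all calls that it could make.
This produces a tree of potential calls, each located at a vertex, and the tree
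does not depend on $x$. A call has on average at most
$\frac43\sum_m m4^{-m}=\frac{16}{27}$ children. So the expected size of the tree
is at most $27/11$.

Consider a call at $u$ with run $\rho$. All edges in the stacks of $\rho$ meet
$S_\rho\cup\{u\}$, and $y$ differs from the input of the call only on this set.
So step 3 needs the input only on $S_\rho\cup\{u\}$ and its neighbors, which is
a set of at most $(m+1)(D+1)$ vertices. Let $\RR$ be the union of these sets
over the tree. If $x$ and $x'$ agree on $\RR$, then so do the inputs of
corresponding calls, and the same value is returned. Finally,
$\E|\RR|\le\frac{27}{11}\sum_{m\ge1}4^{-m}(m+1)(D+1)=\frac{21}{11}(D+1)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{roomy}}]
Let $\mu_A(x)=f_A(x)/|\Omega_A|$. By Lemmas \ref{unique} and \ref{exist}, the
$\mu_A$ form a consistent family of probability measures on proper colorings,
and $\mu_{A\cup B}=\mu_A\otimes\mu_B$ if $A$ and $B$ are at distance more than
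1. Admissibility is defined in terms of $H[A]$ and its lists, and is preserved
by renaming the colors. Hence a process with marginals $\mu_A$ satisfies (a),
(b) and (c). It remains to construct it as a finitary factor.

Use one family of iid labels to define $\prec$, and condition on it. Use a
second family to give each vertex a time $\tau_v$, and a third one as a private
source of randomness for each vertex.

Given a partial coloring $x\in\Omega_A$ with $v\notin A$, the vertex $v$ picks
its color by independent trials. In a trial it draws $c\in L_v$ and $\xi\in[0,1]$
uniformly. Let $x^c$ be the extension of $x$ that gives color $c$ to $v$. The
trial accepts $c$ if $x^c$ is proper and $\xi\le(1+Y_v(x^c))/2$, where a fresh
copy of $Y_v$ is used. If $x^c$ is proper, then a trial proposes and accepts $c$
with probability
\[
\frac{r_v(x^c)}{2|L_v|}=\frac{\mu_{A\cup\{v\}}(x^c)}{2\mu_A(x)} .
\]
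So the first accepted color has the conditional law of the color of $v$ under
$\mu_{A\cup\{v\}}$, given $x$.

Let $\nu_v$ be the number of trials needed until $D+1$ different colors have
been proposed with $\xi\le3/8$. Whatever $x$ is, one of these colors is not used
by the neighbors of $v$, so one of the first $\nu_v$ trials accepts. Since
$|L_v|\ge2D$, we have $\E\nu_v\le\frac{16}3(D+1)$. Let $\RR_v$ consist of $v$,
its neighbors, and the sets $\RR$ of the first $\nu_v$ trials. The color picked
by $v$ depends only on the restriction of $x$ to $\RR_v$. The sets $\RR_v$ are
independent of each other and of the times. As $\nu_v$ is independent of the
sets $\RR$, we have $\E|\RR_v|\le\lambda:=13(D+1)^2$.

Write $u\to w$ if $w\in\RR_u$ and $\tau_w<\tau_u$. The vertices of a chain
$v\to v_1\to\dots\to v_n$ are distinct, so the expected number of such chains
from $v$ is at most $\lambda^n/(n+1)!$, which tends to 0. The sets $\RR_u$ are
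finite. So almost surely, for every $v$, the set $\mathcal C_v$ consisting of
$v$ and the vertices reachable from it is finite. We can thus define $X_v$
recursively, as the color that $v$ picks given the colors $X_w$ with $v\to w$.
The later endpoint of an edge avoids the color of the earlier one, so the inputs
are partial colorings and $X$ is proper. This rule commutes with isomorphisms
and is finitary.

For finite $B$, define $X^B$ by the same recursion and the same randomness, but
leave all vertices outside $B$ uncolored. This amounts to coloring the vertices
of $B$ in the order of their times, each with the correct conditional law given
all earlier ones. So $X^B$ has law $\mu_B$. Also, $X^B_v=X_v$ if
$\mathcal C_v\subset B$. Letting $B$ increase to $V(H)$, we conclude that $X_A$
has law $\mu_A$ for every finite $A$.
\end{proof}

To prove Theorem \ref{lists}, we will split $V(G)$ into a few parts, each of
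which is roomy when its turn comes. A labelling of the vertices has
{\it defect} at most $\beta$ if every vertex has at most $\beta$ neighbors with
its own label. A {\it rule of radius $R$} is a deterministic,
isomorphism-invariant rule whose output at $v$ depends only on the graph and the
input within distance $R$ of $v$. Such a rule turns a $k$-dependent input into a
$(k+2R)$-dependent output. We include the short proof of the next lemma for
completeness.

\begin{lemma}[\cite{L,K1}]\label{defect}
Let $a,n\ge1$ be integers. On graphs of degree at most $\Delta$, a rule of
radius 1 turns any labelling with at most $2^n$ labels and defect at most
$\beta$ into a labelling with at most $12a^2n$ labels and defect at most
$\beta+\Delta/a$.
\end{lemma}

\begin{proof}
Two independent uniform words of length $2an$ over $6a$ letters agree in at
least $2n$ positions with probability at most
$\binom{2an}{2n}(6a)^{-2n}\le(\mathrm e/6)^{2n}<2^{-2n}$. So we can fix a word
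for each of the $2^n$ labels, such that any two of these words agree in fewer
than $2n$ positions. For a vertex $v$ and a position, count the neighbors whose
label differs from that of $v$, but whose word agrees with that of $v$ in this
position. The average of this count over the positions is at most $\Delta/a$.
The new label of $v$ is the first position that minimizes the count, together
with the letter of $v$ there. A neighbor with the same new label either had the
same old label, or was counted.
\end{proof}

\begin{lemma}\label{schedule}
For integers $d\ge2$ and $s\ge1$ there are integers
\[
T=O\big(1+\log(1+d/s)\big),\qquad R=O\big(\log^*d+\log(1+d/s)\big),\qquad
D_1,\dots,D_T\ge0,
\]
with absolute implied constants, and a rule of radius $R$ with the following
property. From any proper $Kd$-coloring $\phi$ of a graph $G$ of degree at most
$d$, it produces a partition $V_1,\dots,V_T$ of $V(G)$ (empty parts allowed) in
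which every $v\in V_t$ has at most $D_t$ neighbors in $V_t$ and at least
$KD_t-s$ neighbors in $V_t\cup\dots\cup V_T$.
\end{lemma}

\begin{proof}
Let $d_j=2^{-j}d$, and let $J\ge0$ be the least integer with $Kd_J\le s$. Then
$J\le10+\log(1+d/s)$. We halve the degree $J$ times. Each halving needs a
labelling with boundedly many labels and small defect. To avoid spending radius
$\log^*d$ on each of these, we maintain a whole hierarchy of labellings and
refresh its levels in parallel.

Let $n_0=64$, $n_{i+1}=2^{n_i/2}$ and $a_i=4^{i+1}K$. Then
$12a_i^2<2^{26+4i}\le2^{n_i/2}$, so
\begin{equation}\label{levels}
12a_i^2\,n_{i+1}\le2^{n_i}.
\end{equation}
Let $I\ge0$ be the least integer with $2^{n_I}\ge Kd$. Since
$n_{i+1}/4\ge2^{n_i/4}$, we have $I=O(\log^*d)$. Put $M=2^{n_0}$.

For $j=0,\dots,J$, let $U_j$ be the set of vertices that have not been assigned
to a part before stage $j$. We will ensure that
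\begin{enumerate}
\item[(i)] $G[U_j]$ has degrees at most $d_j$, and
\item[(ii)] for $0\le i\le I$ we have a labelling $\psi_{i,j}$ of $G[U_j]$ with
at most $2^{n_i}$ labels and defect at most $4^{-i}d_j/(2K)$.
\end{enumerate}
At the top level, $\psi_{I,j}$ is always the restriction of $\phi$, which has
defect 0. For $i<I$ and $j\ge1$, we obtain $\psi_{i,j}$ by applying Lemma
\ref{defect} in $G[U_j]$, with $a=a_i$, to the restriction of $\psi_{i+1,j-1}$.
By \eqref{levels} the number of labels is as required, and the defect is at most
\[
\frac{4^{-i-1}\cdot2d_j}{2K}+\frac{d_j}{4^{i+1}K}=\frac{4^{-i}d_j}{2K}.
\]
For $j=0$ we have $U_0=V(G)$, and we obtain $\psi_{i,0}$ from $\psi_{i+1,0}$ in
the same way, for $i=I-1,\dots,0$. The same bounds apply.

Stage $j<J$ creates $M$ parts, one for each label of $\psi_{0,j}$ in turn. The
part for a given label consists of the unassigned vertices with this label that
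have more than $d_j/2$ unassigned neighbors at that moment. For such a part
$V_t$ put $D_t=\lfloor d_j/(2K)\rfloor$. By (ii), each vertex of $V_t$ has at
most $D_t$ neighbors in $V_t$. By construction, it has more than
$d_j/2\ge KD_t$ neighbors in $V_t$ and the later parts. A vertex that is still
unassigned after the stage had at most $d_j/2$ unassigned neighbors when its
label was considered. So (i) holds for $j+1$.

The last part is $V_T=U_J$, where $T=MJ+1$. With $D_T=\lfloor d_J\rfloor$ it has
the required properties, by (i) and because $KD_T-s\le0$.

The initial labellings need radius $I$. Each stage adds $M$ to the radius for
creating its parts, and 1 for refreshing all the labellings. So $R=I+(M+1)J$
suffices.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{lists}}]
Apply Theorem \ref{roomy} to $G$ with $D=d$ and all lists equal to
$\{1,\dots,Kd\}$. This gives an auxiliary 1-dependent proper coloring $\phi$.
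Let $V_1,\dots,V_T$ be the partition that Lemma \ref{schedule} produces from
$\phi$. We color the parts in this order, using fresh iid labels for each.

Suppose that $V_1,\dots,V_{t-1}$ have been colored. Let $L^t_v$ be the set of
colors in $L_v$ that no neighbor of $v$ has received so far. If $v\in V_t$, then
$|L_v|\ge\deg(v)+s$ implies
\[
|L^t_v|\ge s+\#\{\text{neighbors of $v$ in }V_t\cup\dots\cup V_T\}
\ge\max(KD_t,1).
\]
So $(G[V_t],L^t)$ is $D_t$-roomy, and we color it by Theorem \ref{roomy}. After
$T$ steps we have an $L$-coloring of $G$. It is a finitary factor of iid,
because we composed finitely many finitary rules. The partition does not depend
on the lists. Conditioning on it and using (c) in each step, we get the
invariance under permutations of the colors.

It remains to bound the range. Let $\sigma^t_v$ record the index of the part of
$v$, and also the color of $v$ if this index is at most $t$. We claim that
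$\sigma^t$ is $k_t$-dependent, where $k_t=1+2R+2t$. For $t=0$ this holds because
$\phi$ is 1-dependent. Suppose that it holds for $t-1$. The process
$\omega_v=(\sigma^{t-1}_v,L^t_v)$ is obtained from $\sigma^{t-1}$ and the fixed
lists by a rule of radius 1, so it is $k_t$-dependent. Let $A$ and $B$ be finite
sets at distance more than $k_t$ in $G$. Given all of $\omega$, the new colors
on $A\cap V_t$ and those on $B\cap V_t$ are independent, by (b). By (a), their
conditional laws are functions of $\omega_A$ and of $\omega_B$, respectively. So
for bounded functions $g$ and $h$,
\[
\E\big[g(\sigma^t_A)\,h(\sigma^t_B)\mid\omega\big]
=\E\big[g(\sigma^t_A)\mid\omega_A\big]\;\E\big[h(\sigma^t_B)\mid\omega_B\big].
\]
Since $\omega_A$ and $\omega_B$ are independent, taking expectations proves the
claim. Thus the coloring has range at most
$1+2R+2T=O(\log^*d+\log(1+d/s))$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
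Apply Theorem \ref{lists} with $L_v=\{1,\dots,q\}$ and $s=q-d$, and note that
$1+d/s=q/(q-d)$. If $q\ge500d$, apply Theorem \ref{roomy} with $D=d$ instead.
\end{proof}

\begin{remark}
By (a) and the same induction on $t$, the law of our coloring on a finite set
$A$ depends only on $d$, $s$, and the graph and lists within distance $k_T$ of
$A$. In the terminology of \cite{A}, this means that $(d+1)$-coloring has
locality $O(\log d)$ in the bounded-dependence model. It is asked in \cite{FLS}
whether a quantum distributed algorithm can find a $(d+1)$-coloring in
$o(\sqrt d)$ rounds. We do not construct such an algorithm, but a negative
answer cannot follow from finite dependence and non-signaling alone.
\end{remark}

\begin{remark}
The statement one would most like to have is that $d+1$ colors suffice with a
range that does not depend on $d$. We have neither proved nor disproved this,
even for $\lceil(1+\epsilon)d\rceil$ colors with small $\epsilon$. Range 1 is
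excluded by \cite{HL}, but we know of no obstruction to range 2. Our method
cannot give less than order $\log d$ for $d+1$ colors. Indeed, let $s=1$, let
$G$ be complete on $d+1$ vertices, and take any partition as in Lemma
\ref{schedule}. Then $|V_t|\le1+|V_t\cup\dots\cup V_T|/K$ for every $t$, so the
number of parts is at least of order $\log d$.
\end{remark}

\end{document}
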